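\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bgam}{\overline{\gamma}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\psca}[1]{\langle#1\rangle}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\dive}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Long time existence for fast rotating compressible fluids]{A short proof of long time existence for weakly compressible and fast rotating inviscid fluids}
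\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ngo and Scrobogna proved that strong solutions of the rotating isentropic Euler equations in $\R^3$, with Mach and Rossby numbers $\eps$ and data of any size, live for a time at least of order $\eps^{-\alpha}$, for some $\alpha>0$. We give a short proof of their theorem. It needs no time-decay estimate for an oscillatory integral, no $TT^*$ argument and no cut-off near the degenerate frequencies. All the required dispersion comes from Plancherel's theorem in the time and vertical variables.
\end{abstract}

\maketitle

\section{Introduction}

An inviscid isentropic gas which fills $\R^3$ and rotates about the vertical axis is governed by the equations
\begin{equation}\tag{CRE$_\eps$}\label{CRE}
\left\{
\begin{aligned}
&\partial_t(\rho u)+\dive(\rho u\otimes u)+\frac1{\eps^2}\nabla P(\rho)+\frac1\eps\, e_3\wedge(\rho u)=0,\\
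&\partial_t\rho+\dive(\rho u)=0.
\end{aligned}
\right.
\end{equation}
The unknowns are the density $\rho$ and the velocity $u$. The pressure is $P(\rho)=A\rho^\gamma$ with $A>0$ and $\gamma>1$, and $\eps>0$ is the common value of the Mach and Rossby numbers. For small $\eps$, acoustic and inertial waves spread a disturbance quickly, and this delays the formation of singularities.

\subsection{The symmetric form of the system}

As in \cite{NS}, put $\bgam=(\gamma-1)/2$ and define $b$ by $1+\eps b=\bgam^{-1}\sqrt{\gamma A}\,\rho^{\bgam}$. For the $\R^4$-valued unknown $U=(u,b)$, the Cauchy problem for \eqref{CRE} reads
\begin{equation}\label{eq:main}
\partial_tU-\frac1\eps\B U+\A(U,D)U=0,\qquad U|_{t=0}=U_0,
\end{equation}
where
\[
\B U=-\begin{pmatrix}e_3\wedge u+\bgam\nabla b\\ \bgam\dive u\end{pmatrix},\qquad
\A(U,D)=\sum_{j=1}^3A_j(U)\partial_j,\qquad
A_j(U)=\begin{pmatrix}u_jI_3&\bgam b\,e_j\\ \bgam b\,e_j^{T}&u_j\end{pmatrix}.
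\]
The operator $\B$ is skew-symmetric and has constant coefficients. The matrices $A_j(U)$ are symmetric and depend linearly on $U$.

\subsection{Brief review of known results}

Dispersion is a classical tool for incompressible rotating fluids; see J.-Y.~Chemin, B.~Desjardins, I.~Gallagher and E.~Grenier \cite{CDGG} and A.~Dutrifoy \cite{Du}. For \eqref{eq:main}, the lower bound $\eps^{-\alpha}$ on the lifespan is due to V.-S.~Ngo and S.~Scrobogna \cite{NS}. They remove from the data the high frequencies and the frequencies near the vertical axis or the horizontal plane, and they use anisotropic Lebesgue norms to control what is removed. The remaining free wave is treated by a kernel estimate, interpolation and the $TT^*$ method. Its interactions with the rest of the solution are estimated by paraproducts.

P.~Mu \cite{Mu} proved decay estimates on every dyadic shell, by a case analysis of the phase, and reached the time $\eps^{-1/7}$ for data in $H^m$, $m\geq4$. M.~Fujii and K.~Watanabe \cite{FW} obtained dispersive and Strichartz estimates for the same linear system in their study of the viscous problem. H.~Ko, B.~Pausader, R.~Takada and K.~Widmayer \cite{KPTW} found the sharp decay rates by a quantitative stationary phase analysis. Their lifespan bound holds for data in $H^m$, $m>5/2$, and for independent Mach and Rossby numbers. It allows any $\alpha<1$ when $m>7/2$.

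Each of these four papers first proves the decay in time of an oscillatory integral, and then converts that decay into a space-time estimate. The proof below skips both stages.

\subsection{Main result and structure of the paper}

Write $x=(x_h,x_3)$ and $\xi=(\xi_h,\xi_3)$, and let $L^p_hL^q_v=L^p(\R^2_{x_h};L^q(\R_{x_3}))$. For $1<p<2$, the data space of \cite{NS} is
\[
Y_{s,s_0,p}=H^{s+s_0}\cap L^2_hL^p_v\cap L^p_hL^2_v .
\]
Its norm $\norm{\cdot}_{s,s_0,p}$ is the largest of the three norms, and the size of the data is measured by $\mathcal C(U_0)=\max\{\norm{U_0}_{s,s_0,p},\norm{U_0}_{s,s_0,p}^2\}$.

\begin{theorem}\label{th:main}
Let $s>5/2$ and $s_0>0$, and set
\[
\sigma=s+s_0,\qquad \alpha=\frac{2\sigma-5}{10\sigma+5}.
\]
There is a constant $\overline C>0$, depending only on $\sigma$ and $\gamma$, such that for every $\eps>0$ and every nonzero $U_0\in H^\sigma(\R^3)^4$, the system \eqref{eq:main} has a unique solution in $C([0,T^\star_\eps];H^s(\R^3)^4)$, where
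\begin{equation}\label{eq:life}
T^\star_\eps=\frac{\overline C}{\norm{U_0}_{H^\sigma}^{1+\alpha}\,\eps^\alpha}.
\end{equation}
In particular, if $1<p<2$ and $U_0\in Y_{s,s_0,p}$, then
\begin{equation}\label{eq:lifeNS}
T^\star_\eps\geq\frac{\overline C}{\mathcal C(U_0)\,\eps^\alpha}.
\end{equation}
\end{theorem}

\begin{rem}\mbox{}
\begin{enumerate}
\item With \eqref{eq:lifeNS}, this is the main theorem of \cite{NS}. The constants do not depend on $U_0$, so the data may vary with $\eps$, and $\eps$ need not be small. For $U_0=0$, the unique solution is $U=0$ and it is global.
\item The contribution of this paper is the proof. It is already known from \cite{KPTW} that the anisotropic norms can be dropped, and the exponent obtained there is larger than ours.
\end{enumerate}
\end{rem}

The idea is to freeze the horizontal frequency $\xi_h$. On each of the half-lines $\pm\xi_3>0$, a mode of $\B$ is then a one-dimensional wave $v(t,x_3)$ with strictly monotone group velocity. After a change of variables, Plancherel's theorem bounds $\partial_3\abs v^2$ in $L^2_{t,x_3}$, and hence $v$ in $L^6_tL^\infty_{x_3}$. The derivative $\partial_3$ compensates for the degeneracy at $\xi_3=0$. The degeneracy at $\xi_h=0$ only costs the factor $\abs{\xi_h}^{-1/3}$, which is locally square integrable.

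The one-dimensional computation is classical in other settings. The change of variables goes back to C.~Fefferman and E.~Stein \cite{Fe}. For the Schr\"odinger equation it gives the identity of T.~Ozawa and Y.~Tsutsumi \cite{OT}, whose link with Strichartz and Morawetz estimates is discussed in \cite{PV}. For the Airy equation, the bilinear estimate is in \cite{Gr} and the $L^6_tL^\infty_x$ bound is in \cite{KPV}. C.~Gentil and C.~Tabary \cite{GT} have also avoided decay estimates, for incompressible geophysical models, by slicing and Fourier restriction theorems. The new point here is that the elementary one-dimensional computation applies to all four modes of $\B$, right up to the degenerate frequencies, and is enough for Theorem~\ref{th:main}. To pass to the nonlinear problem we follow the strategy of \cite{KPTW} (see also \cite{Mu}): we control $\nabla U$ in $L^1_tL^\infty_x$ by Duhamel's formula at low frequencies and by the energy at high frequencies.

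Section~\ref{se:prelim} fixes the notation and states the one result that we quote, the Kato--Ponce commutator inequality. The linear estimate is proved in Section~\ref{se:linear}, and Theorem~\ref{th:main} in Section~\ref{se:nonlinear}. The standard energy inequalities are checked in the appendix.

\section{Preliminaries}\label{se:prelim}

The letters $c$ and $C$ denote positive constants which depend only on $\sigma$ and $\gamma$. We set $\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$ and $\Lambda=(1-\Delta)^{1/2}$, and we give $H^r$ the scalar product $\psca{\Lambda^rf,\Lambda^rg}_{L^2}$. Recall that $H^r(\R^3)\hookrightarrow W^{1,\infty}(\R^3)$ for $r>5/2$.

For $R\geq1$, let $J_R$ be the Fourier multiplier whose symbol is the indicator function of $\{\abs\xi<R\}$. It is an orthogonal projection in every $H^r$, and it preserves real-valued functions. By the Cauchy--Schwarz inequality,
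\begin{equation}\label{eq:high}
\norm{\nabla(1-J_R)f}_{L^\infty}\leq C\int_{\abs\xi\geq R}\abs\xi\,\abs{\widehat f(\xi)}\,d\xi\leq CR^{\frac52-\sigma}\norm f_{H^\sigma}.
\end{equation}

The following inequality is used only for the usual $H^\sigma$ energy estimate.

\begin{lemma}[Kato--Ponce \cite{KP}]\label{le:KP}
For $f\in H^\sigma(\R^3)$ and $g\in H^{\sigma-1}(\R^3)$,
\[
\norm{\Lambda^\sigma(fg)-f\Lambda^\sigma g}_{L^2}\leq C\big(\norm{\nabla f}_{L^\infty}\norm g_{H^{\sigma-1}}+\norm f_{H^\sigma}\norm g_{L^\infty}\big).
\]
\end{lemma}

\section{A Strichartz-type estimate for the linear system}\label{se:linear}

Let $e^{t\B/\eps}$ be the unitary group on $L^2$ which solves $\partial_tU=\eps^{-1}\B U$.

\begin{theorem}\label{th:Str}
For all $\eps>0$, $R\geq1$ and $f\in L^2(\R^3)^4$,
\[
\norm{e^{t\B/\eps}J_Rf}_{L^6(\R;L^\infty(\R^3))}\leq CR^{\frac32}\eps^{\frac16}\norm f_{L^2}.
\]
\end{theorem}

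We begin with the spectrum of $\B$, as computed in \cite{NS}. The symbol
\[
\widehat\B(\xi)=\begin{pmatrix}
0&1&0&-i\bgam\xi_1\\
-1&0&0&-i\bgam\xi_2\\
0&0&0&-i\bgam\xi_3\\
-i\bgam\xi_1&-i\bgam\xi_2&-i\bgam\xi_3&0
\end{pmatrix}
\]
is skew-Hermitian, with characteristic polynomial $\lambda^4+(1+\bgam^2\abs\xi^2)\lambda^2+\bgam^2\xi_3^2$. Let $d_\pm(\xi)=\abs{\bgam\xi\pm e_3}$. The two numbers $\frac12(d_+\pm d_-)$ have product $\bgam\xi_3$, and their squares add up to $1+\bgam^2\abs\xi^2$. So the eigenvalues are $i\omega(\xi)$, where $\omega$ runs over the four functions
\begin{equation}\label{eq:omega}
\omega=\tfrac12(\pm d_+\pm d_-).
\end{equation}
They are distinct when $\xi_h\neq0$ and $\xi_3\neq0$. On this set of full measure, the orthogonal projections $\Pi_\omega(\xi)$ onto the eigenspaces are therefore continuous in $\xi$.

\begin{lemma}\label{le:phase}
Let $R\geq1$ and $0<\abs{\xi_h}<R$, and let $I$ be one of the two intervals
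\[
I_\pm(\xi_h)=\{\xi_3\;:\;\pm\xi_3>0,\ \abs{(\xi_h,\xi_3)}<R\}.
\]
Then each function $\omega$ in \eqref{eq:omega} satisfies
\[
\abs{\partial_{\xi_3}\omega(\xi_h,\zeta)-\partial_{\xi_3}\omega(\xi_h,\eta)}\geq cR^{-5}\abs{\xi_h}^2(\zeta-\eta)^2\qquad\text{for all }\zeta,\eta\in I.
\]
\end{lemma}

\begin{proof}
For $\xi_3\in I$ we have
\[
\partial_{\xi_3}^2d_\pm=\bgam^4\abs{\xi_h}^2d_\pm^{-3},\qquad d_+^2-d_-^2=4\bgam\xi_3,\qquad 0<d_\pm\leq(1+\bgam)R.
\]
The mean value theorem for $y\mapsto y^{-3/2}$, between $d_-^2$ and $d_+^2$, gives
\[
\abs{\partial_{\xi_3}^2\omega}\geq\tfrac12\bgam^4\abs{\xi_h}^2\,\abs{d_+^{-3}-d_-^{-3}}\geq cR^{-5}\abs{\xi_h}^2\abs{\xi_3}.
\]
In particular $\partial_{\xi_3}^2\omega$ has constant sign on $I$. Integrate it from $\eta$ to $\zeta$, and note that $\abs{\zeta^2-\eta^2}\geq(\zeta-\eta)^2$ because $\zeta$ and $\eta$ have the same sign.
\end{proof}

The next lemma turns this separation of the group velocities into a space-time bound.

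\begin{lemma}\label{le:1D}
Let $I$ be a bounded open interval, let $m>0$, and let $\phi\in C^1(I;\R)$ satisfy $\abs{\phi'(\zeta)-\phi'(\eta)}\geq m(\zeta-\eta)^2$ for all $\zeta,\eta\in I$. Then, for $g\in L^2(I)$, the function
\[
v(t,z)=\int_Ie^{i(z\zeta+t\phi(\zeta))}g(\zeta)\,d\zeta
\]
satisfies $\norm v_{L^6(\R_t;L^\infty(\R_z))}\leq Cm^{-\frac16}\norm g_{L^2}$.
\end{lemma}

\begin{proof}
With $\Phi(\zeta,\eta)=(\zeta-\eta,\phi(\zeta)-\phi(\eta))$, we have
\[
\partial_z\abs v^2=\iint_{I\times I}e^{i(z,t)\cdot\Phi(\zeta,\eta)}\,i(\zeta-\eta)\,g(\zeta)\overline{g(\eta)}\,d\zeta\,d\eta .
\]
Off the diagonal $\zeta=\eta$, the Jacobian $\phi'(\zeta)-\phi'(\eta)$ of $\Phi$ does not vanish. Moreover $\Phi$ is injective there: for fixed $h\neq0$, the function $\eta\mapsto\phi(\eta+h)-\phi(\eta)$ has nonzero derivative on the interval $I\cap(I-h)$. We may thus take $\Phi$ as the variable of integration, apply Plancherel's theorem in $\R^2$, and change variables back. This gives
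\[
\iint_{\R^2}\big(\partial_z\abs v^2\big)^2\,dz\,dt
=4\pi^2\iint_{I\times I}\frac{(\zeta-\eta)^2}{\abs{\phi'(\zeta)-\phi'(\eta)}}\,\abs{g(\zeta)}^2\abs{g(\eta)}^2\,d\zeta\,d\eta
\leq\frac{4\pi^2}m\norm g_{L^2}^4 .
\]
For each $t$, the function $v(t,\cdot)$ is smooth, tends to $0$ at infinity, and has $L^2$ norm $\sqrt{2\pi}\,\norm g_{L^2}$. Since $\partial_z\abs v^3=\frac32\abs v\,\partial_z\abs v^2$, integration in $z$ and the Cauchy--Schwarz inequality yield
\[
\norm{v(t)}_{L^\infty}^3\leq C\norm g_{L^2}\,\big\lVert\partial_z\abs{v(t)}^2\big\rVert_{L^2}.
\]
Squaring and integrating in $t$, we obtain $\int_\R\norm{v(t)}_{L^\infty}^6\,dt\leq Cm^{-1}\norm g_{L^2}^6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Str}]
Write $\widehat f=\sum_\omega\Pi_\omega\widehat f$ and separate the two signs of $\xi_3$. Each component of $e^{t\B/\eps}J_Rf$ becomes a sum of eight terms
\[
w(t,x)=\int_{0<\abs{\xi_h}<R}e^{ix_h\cdot\xi_h}\bigg(\int_{I_\pm(\xi_h)}e^{i(x_3\xi_3+t\omega(\xi)/\eps)}g(\xi)\,d\xi_3\bigg)d\xi_h ,
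\]
where $g$ is a component of $(2\pi)^{-3}\Pi_\omega\widehat f$, so that $\abs g\leq\abs{\widehat f}$. By Lemma~\ref{le:phase}, for almost every $\xi_h$ we can apply Lemma~\ref{le:1D} to the inner integral, with $m=c\,\eps^{-1}R^{-5}\abs{\xi_h}^2$. The Minkowski and Cauchy--Schwarz inequalities then give
\[
\norm w_{L^6_tL^\infty_x}\leq C\eps^{\frac16}R^{\frac56}\int_{\abs{\xi_h}<R}\abs{\xi_h}^{-\frac13}\norm{\widehat f(\xi_h,\cdot)}_{L^2(\R)}\,d\xi_h\leq C\eps^{\frac16}R^{\frac56+\frac23}\norm f_{L^2}.\qedhere
\]
\end{proof}

We will use Theorem~\ref{th:Str} in the following form, obtained by applying it to $\partial_jJ_Rf$ and using H\"older's inequality in time: for all $T>0$,
\begin{equation}\label{eq:L1}
\int_0^T\norm{\nabla J_Re^{t\B/\eps}f}_{L^\infty}\,dt\leq CT\Big(\frac\eps T\Big)^{\frac16}R^{\frac52}\norm f_{L^2}.
\end{equation}

\section{The nonlinear problem}\label{se:nonlinear}

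We now prove Theorem~\ref{th:main}. Fix $\eps>0$, and write $M=\norm{U_0}_{H^\sigma}$ and $\N(U)=\A(U,D)U$. The following standard bounds are proved in the appendix.

\begin{lemma}\label{le:bil}
For $U\in H^{\sigma+1}$,
\begin{gather}
\norm{\N(U)}_{L^2}\leq C\norm{\nabla U}_{L^\infty}\norm U_{L^2},\qquad\norm{\N(U)}_{H^1}\leq C\norm U_{H^\sigma}^2,\label{eq:prod}\\
\abs{\psca{\N(U),U}_{H^\sigma}}\leq C\norm{\nabla U}_{L^\infty}\norm U_{H^\sigma}^2 .\label{eq:energy}
\end{gather}
For $U,V\in H^s$,
\begin{equation}\label{eq:diff}
\abs{\psca{\N(U)-\N(V),U-V}_{L^2}}\leq C\big(\norm{\nabla U}_{L^\infty}+\norm{\nabla V}_{L^\infty}\big)\norm{U-V}_{L^2}^2 .
\end{equation}
\end{lemma}

\subsection{Local-in-time existence}\label{se:local}

This part is the classical method of Friedrichs (see \cite[Chapter 4]{BCD}) and makes no use of dispersion.

\medskip
\noindent\textit{\textbf{Step 1.} Approximate solutions.}
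For integers $n\geq1$, consider
\begin{equation}\label{eq:approx}
\partial_tU^n-\frac1\eps\B U^n+J_n\N(U^n)=0,\qquad U^n(0)=J_nU_0 .
\end{equation}
This is a locally Lipschitz ordinary differential equation in the space $J_nL^2$, on which all Sobolev norms are equivalent. Its maximal solution is global unless its norm blows up in finite time. Take the $H^\sigma$ scalar product of \eqref{eq:approx} with $U^n$. The term containing $\B$ vanishes, so \eqref{eq:energy} and Gronwall's lemma give
\[
\norm{U^n(t)}_{H^\sigma}\leq M\exp\Big(C\int_0^t\norm{\nabla U^n}_{L^\infty}\,d\tau\Big).
\]
Let $T_n$ be the first time in the interval of existence at which
\begin{equation}\label{eq:Tn}
\int_0^{T_n}\norm{\nabla U^n}_{L^\infty}\,dt=1 .
\end{equation}
If there is no such time, then $U^n$ is bounded, hence global, and we set $T_n=\infty$. In both cases,
\begin{equation}\label{eq:bound}
\norm{U^n(t)}_{H^\sigma}\leq CM\qquad\text{for all finite }t\in[0,T_n].
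\end{equation}
By the Sobolev embedding, \eqref{eq:Tn} and \eqref{eq:bound} imply
\begin{equation}\label{eq:trivial}
1\leq CMT_n .
\end{equation}

\medskip
\noindent\textit{\textbf{Step 2.} Existence on $[0,T]$ for every finite $T\leq\inf_nT_n$.}
The function $U^n$ solves the equation in \eqref{eq:main} with the source term $(1-J_n)\N(U^n)$. By \eqref{eq:prod} and \eqref{eq:bound}, the $L^2$ norm of this term is at most $CM^2/n$ on $[0,T]$. For $k\geq n$ and $W=U^k-U^n$, it follows from \eqref{eq:diff} that
\[
\frac d{dt}\norm W_{L^2}^2\leq C(1+M)\norm W_{L^2}^2+\frac{CM^4}{n^2},\qquad\norm{W(0)}_{L^2}\leq\frac Mn .
\]
Hence $(U^n)$ is a Cauchy sequence in $C([0,T];L^2)$. By \eqref{eq:bound} and the inequality $\norm W_{H^s}\leq\norm W_{L^2}^{1-s/\sigma}\norm W_{H^\sigma}^{s/\sigma}$, it is also a Cauchy sequence in $C([0,T];H^s)$. The maps $\B$ and $\N$ are Lipschitz from bounded subsets of $H^s$ to $L^2$, so the limit solves \eqref{eq:main}.

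\medskip
\noindent\textit{\textbf{Step 3.} Uniqueness.}
By the equation, a solution in $C([0,T];H^s)$ belongs to $C^1([0,T];L^2)$. Two such solutions with the same data therefore coincide, by \eqref{eq:diff} and Gronwall's lemma.

\subsection{Lifespan of the solution}

It remains to show that $T_n\geq T^\star_\eps$ for every $n$. Fix $n$ such that $T=T_n$ is finite. By Duhamel's formula,
\[
U^n(t)=e^{t\B/\eps}J_nU_0-\int_0^te^{(t-\tau)\B/\eps}J_n\N(U^n(\tau))\,d\tau ,
\]
and by \eqref{eq:prod}, \eqref{eq:Tn} and \eqref{eq:bound},
\[
\norm{U_0}_{L^2}+\int_0^T\norm{\N(U^n(\tau))}_{L^2}\,d\tau\leq CM .
\]
Let $R\geq1$. Apply $\nabla J_R$ to Duhamel's formula, take $L^\infty$ norms and integrate over $t\in[0,T]$. Exchanging the integrals in $t$ and $\tau$ and using \eqref{eq:L1}, we get
\[
\int_0^T\norm{\nabla J_RU^n}_{L^\infty}\,dt\leq CMT\Big(\frac\eps T\Big)^{\frac16}R^{\frac52}.
\]
The high frequencies of $U^n$ are controlled by \eqref{eq:high} and \eqref{eq:bound}. Therefore
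\[
1=\int_0^T\norm{\nabla U^n}_{L^\infty}\,dt\leq CMT\,R^{\frac52}\bigg(\Big(\frac\eps T\Big)^{\frac16}+R^{-\sigma}\bigg).
\]
If $T\geq\eps$, we choose $R=(T/\eps)^{1/(6\sigma)}\geq1$ and find
\[
1\leq CMT\Big(\frac\eps T\Big)^\theta,\qquad\theta=\frac{2\sigma-5}{12\sigma}.
\]
If $T<\eps$, the same inequality follows from \eqref{eq:trivial}. Since $\theta/(1-\theta)=\alpha$ and $1/(1-\theta)=1+\alpha$, we conclude that
\[
T_n\geq(CM)^{-1-\alpha}\,\eps^{-\alpha}.
\]
By Section~\ref{se:local}, the solution exists and is unique up to the time \eqref{eq:life}, with $\overline C=C^{-1-\alpha}$. Finally, since $0<\alpha<1$, we have $M^{1+\alpha}\leq\max\{M,M^2\}\leq\mathcal C(U_0)$ for $U_0\in Y_{s,s_0,p}$. This gives \eqref{eq:lifeNS} and completes the proof of Theorem~\ref{th:main}.\qed

\appendix

\section{Estimates on the bilinear term}

\begin{proof}[Proof of Lemma~\ref{le:bil}]
The bounds \eqref{eq:prod} follow from the Sobolev embedding and the pointwise inequalities $\abs{\N(U)}\leq C\abs U\abs{\nabla U}$ and $\abs{\nabla\N(U)}\leq C(\abs{\nabla U}^2+\abs U\abs{\nabla^2U})$.

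The matrices $A_j(U)$ are symmetric and linear in $U$. Hence, for $U\in H^s$ and $W\in H^1$, an integration by parts gives
\begin{equation}\label{eq:ibp}
\abs{\psca{\A(U,D)W,W}_{L^2}}=\frac12\Big\lvert\sum_{j=1}^3\psca{A_j(\partial_jU)W,W}_{L^2}\Big\rvert\leq C\norm{\nabla U}_{L^\infty}\norm W_{L^2}^2 .
\end{equation}
For \eqref{eq:energy}, use \eqref{eq:ibp} with $W=\Lambda^\sigma U$, together with the bound
\[
\norm{\Lambda^\sigma\N(U)-\A(U,D)\Lambda^\sigma U}_{L^2}\leq C\norm{\nabla U}_{L^\infty}\norm U_{H^\sigma}
\]
given by Lemma~\ref{le:KP}. For \eqref{eq:diff}, take $W=U-V$ and write $\N(U)-\N(V)=\A(U,D)W+\A(W,D)V$. The first term is handled by \eqref{eq:ibp}, and the second is bounded pointwise by $C\abs W\abs{\nabla V}$.
\end{proof}

\end{document}
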